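\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sC}{\mathcal C}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sN}{\mathcal N}
\newcommand{\tT}{\widetilde T}
\newcommand{\tP}{\widetilde P}
\newcommand{\tS}{\widetilde S}
\newcommand{\hX}{\widehat X}
\newcommand{\hM}{\widehat M}
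\newcommand{\hO}{\widehat\Omega}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}

\title{Manifolds with big tangent bundle: unirationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a projective manifold with big tangent bundle. We prove that $X$ is unirational as soon as $\PP(T_X)$ is of Fano type. Without any finite generation hypothesis, we show that if the canonical extension of $T_X$ by an ample class is big, then $X$ has a rational fibration with unirational fibres and big relative tangent sheaf.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

A projective manifold with ample tangent bundle is a projective space \cite{Mor79}. Campana and Peternell conjectured that a Fano manifold with nef tangent bundle is homogeneous \cite{CP91}, and a proof is given in a recent preprint of Jiang and Li \cite{JL26}. For big tangent bundles there is no comparable statement, and homogeneity is too much to ask: the quintic del Pezzo surface has big tangent bundle \cite{HLS22} and no vector fields. Bigness is nevertheless expected to be very restrictive, and H\"oring, Liu and Shao asked for a geometric characterisation \cite{HLS22}. In general it is known to imply uniruledness (see \cite{Mal21}). H\"oring and Liu proved that the del Pezzo threefold $V_5$ is the only Fano manifold of Picard number one, apart from $\PP^1$, with big tangent bundle and a rational curve with trivial normal bundle \cite{HL23}.

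In this paper we relate bigness to \emph{unirationality}. Our main results hold in any dimension and for any Picard number, with no assumption on minimal rational curves.

\begin{theorem}\label{thm:fano-type}
Let $X$ be a projective manifold such that $\PP(T_X)$ is of Fano type. Then $X$ is unirational.
\end{theorem}

The anticanonical class of $\PP(T_X)$ is a positive multiple of the tautological class, so the hypothesis says that $T_X$ is big and that its base locus is not too singular. By a theorem of Fu and Liu, it holds if and only if $T_X$ is big and the affinisation of $T^*X$ is a symplectic variety \cite[Thm.1.3]{FL25}. They verify this for toric manifolds, for horospherical manifolds with small boundary, and, using \cite{HP24}, for $V_5$. Whether every Fano manifold is unirational is a classical problem.\footnote{A positive answer for all rationally connected varieties is claimed in the preprint \cite{Mag26}. We have not verified this claim and do not use it.}

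Some hypothesis besides bigness is necessary. If $L$ is an ample line bundle on an arbitrary projective manifold $B$, then $X=\PP(\sO_B\oplus L)$ has big tangent bundle, because the subbundle $T_{X/B}$ is already big. Our second result says that fibrations of this kind account for the failure of unirationality. It involves the \emph{canonical extension}
\[
0\longrightarrow \sO_X\longrightarrow \tT_A\longrightarrow T_X\longrightarrow 0
\]
defined by the first Chern class of a line bundle $A$ \cite{GW20}.

\begin{theorem}\label{thm:structure}
Let $X$ be a projective manifold and let $A$ be an ample line bundle on $X$. Assume that one of the following holds:
\begin{enumerate}
\item the vector bundle $\tT_A$ is big;
\item the vector bundle $T_X$ is big, and the class $\zeta-\alpha A$ on the boundary of the pseudoeffective cone of $\PP(T_X)$ is modified nef. Here $\zeta$ is the tautological class.
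\end{enumerate}
Then there is a dominant rational map $X\dashrightarrow B$ whose general fibre is unirational and whose relative tangent sheaf $T_{X/B}$ is big.
\end{theorem}

Conversely, the existence of such a map implies that $T_X$ is big. Condition (1) holds for $\PP(\sO_B\oplus L)$, where the fibrewise translations embed the big line bundle $\sO_X(1)$ in $\tT_A$. In this example the ring of symmetric tensors need not be finitely generated \cite{DH26}. Taking principal symbols shows that (1) also holds whenever the section ring of $A$ has a differential operator of negative degree, the situation studied in \cite{Hsi15,Mal21}. Finally, it holds under the hypothesis of Theorem \ref{thm:fano-type}:

\begin{theorem}\label{thm:extension}
Let $X$ be a projective manifold of dimension at least two such that $\PP(T_X)$ is of Fano type, and let $A$ be ample. Then
\[
H^0(X,S^m\tT_A\otimes A^k)\longrightarrow H^0(X,S^mT_X\otimes A^k)
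\]
is surjective for all $m,k\geq 0$. Moreover $\PP(\tT_A)$ is of Fano type, and $\PP(\tT_A)\setminus\PP(T_X)$ is quasi-affine.
\end{theorem}

For Picard number one the bundle $\tT_A$ does not depend on the ample line bundle $A$, and the fibration can often be excluded.

\begin{corollary}\label{cor:picard-one}
Let $X$ be a Fano manifold of Picard number one whose canonical extension is big. Assume that the variety of minimal rational tangents (VMRT) of some minimal family is not dual defective at a general point, or that $X$ has index one. Then $X$ is unirational.
\end{corollary}

\begin{corollary}\label{cor:trichotomy}
Let $X$ be a Fano manifold of Picard number one with big tangent bundle. Then at least one of the following holds:
\begin{enumerate}
\item $X$ is unirational;
\item $X$ carries a big foliation $\sF\subsetneq T_X$ whose general leaf is unirational;
\item a boundary ray of the pseudoeffective cone of $\PP(T_X)$ is spanned by a prime divisor of Iitaka dimension zero.
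\end{enumerate}
\end{corollary}

Two questions remain open. We do not prove that the bigness of $T_X$ alone implies that of $\tT_A$; this would remove case (3) of Corollary \ref{cor:trichotomy}. Nor do we know whether $X$ is always unirational in case (2).

\subsection{Strategy of the proofs}

Sections of $S^m\tT_A\otimes A^k$ are functions on the cotangent bundle of the punctured cone over $X$. They form a bigraded Poisson algebra, and the bracket has bidegree $(-1,0)$. If $\tT_A$ is big, the bidegrees that occur satisfy a sharp inequality $k+\alpha m\geq 0$ with $\alpha>0$. Suppose that equality holds for some function $g$. Then $\{g,\cdot\}$ lowers $k+\alpha m$ by $\alpha$, so it is locally nilpotent and the Hamiltonian flow of $g$ is polynomial. A cotangent vector therefore determines a rational curve on $X$. These curves depend \emph{rationally} on their initial data, so chains of them sweep out unirational varieties (Section \ref{sec:sprays}).

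Three obstacles have to be overcome.
\begin{itemize}
\item The inequality need not be an equality for any function. In Section \ref{sec:boundary} we replace $g$ by a sheaf of closed one-forms, obtained from a Harder--Narasimhan filtration. The flows are then polynomial for reasons of slope.
\item A twisted symmetric tensor on $X$ has a Hamiltonian flow only once it is lifted to $\tT_A$. In Section \ref{sec:lifting} we lift tensors by descending induction on $k/m$, using the flows of those already lifted.
\item The flows through general covectors may all be tangent to a fibration. For Theorem \ref{thm:fano-type} we start instead from covectors that are conormal to this fibration (Section \ref{sec:proofs}).
\end{itemize}

Several ingredients have precedents. Derivations of negative degree on a cone were used by Mori--Sumihiro and Wahl \cite{MS78,Wah83}. Sprays and their composition are due to Gromov \cite{Gro89}, and the link between additive group actions and unirationality appears in \cite{AFK13,BKK13}. Theorem \ref{thm:extension} is an analogue of results of Kaledin and Namikawa on twistor deformations \cite{Kal06,Nam08}. Lemma \ref{lem:vanishing} is a variant of Teleman's quantisation theorem \cite{Tel00}.

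\section{Notation and basic facts}\label{sec:basic}

We work over $\C$ and follow \cite{KM98} for singularities of pairs. A normal projective variety $M$ is \emph{of Fano type} if there is a big effective $\Q$-divisor $\Delta$ such that $(M,\Delta)$ is klt and $K_M+\Delta\sim_\Q 0$.

Projective bundles parametrise quotients, and $\zeta$ always denotes the tautological class. We often omit pull-backs from the notation. A saturated subsheaf $\sF$ of a vector bundle on $X$ is \emph{big} if $S^{[m]}\sF\otimes H^{-1}$ has a non-zero section for some $m>0$ and some ample $H$. For a vector bundle this is equivalent to the bigness of $\zeta$.

Let $X$ be a projective manifold of dimension $n$ and $A$ a line bundle. Let $\hX=\Spec_X\bigoplus_{k\in\Z}A^k$ be the associated $\C^*$-bundle. Then $\tT_A$ is the sheaf of invariant vector fields on $\hX$, and $\sO_X\subset\tT_A$ is spanned by the Euler field $e$. We view $e$ as a function on $T^*\hX$ and set
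\begin{align*}
\tS&=\sO(T^*\hX)=\bigoplus_{m,k}\tS_{m,k}, & \tS_{m,k}&=H^0(X,S^m\tT_A\otimes A^k),\\
S&=\sO(\{e=0\})=\bigoplus_{m,k}S_{m,k}, & S_{m,k}&=H^0(X,S^mT_X\otimes A^k).
\end{align*}
With a suitable choice of sign, the Poisson bracket of $T^*\hX$ satisfies
\begin{equation}\label{eq:bracket}
\{\tS_{m,k},\tS_{m',k'}\}\subset\tS_{m+m'-1,k+k'},\qquad \{e,f\}=kf\quad\text{for } f\in\tS_{m,k}.
\end{equation}

We write
\[
\tP=\PP(\tT_A),\qquad P=\PP(T_X)=\{e=0\}\subset\tP,\qquad W=\tP\setminus P.
\]
Then $-K_P=n\zeta$ and $-K_{\tP}=(n+1)\zeta$. A point of $W$ is a splitting of the canonical extension at a point of $X$, so the pull-back of $A$ to $W$ has a holomorphic connection.

A non-zero element of $\tS_{m,k}$ can be divided by the largest possible power of $e$ and then restricted to $\{e=0\}$. This gives a non-zero element of $S_{m',k}$ for some $m'\leq m$. In particular, if $\tT_A$ is big then so is $T_X$.

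A class $\gamma\in N_1(M)_\R$ on a projective manifold $M$ is \emph{movable} if it is non-negative on effective divisors. Harder--Narasimhan filtrations exist for the $\gamma$-slope, and $\mu_{\min}$ and $\mu_{\max}$ are additive on reflexive tensor products and symmetric powers \cite{GKP16}. We use the following two results.

\begin{theorem}[{\cite[Thm.1.1]{CP19}}]\label{thm:CP}
Let $\sH\subset T_M$ be a foliation with $\mu_{\min}(\sH)>0$ for some movable class. Then $\sH$ is algebraically integrable, and the closure of a general leaf is rationally connected.
\end{theorem}

A pseudoeffective $\R$-divisor has a divisorial Zariski decomposition $D=D_++N$ \cite[Ch.III]{Nak04}. It is \emph{modified nef} if $N=0$. The positive part $D_+$ is always modified nef.

\begin{theorem}[{\cite[V.1.14]{Nak04}}]\label{thm:nakayama}
Let $D_+$ be a modified nef $\R$-divisor on a projective manifold. There is an ample divisor $G$ such that, for every $m>0$, the linear system $|\lceil mD_+\rceil+G|$ is non-empty and has no fixed component.
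\end{theorem}

\begin{lemma}\label{lem:rings}
Let $M$ be a projective manifold of Fano type and let $L_1,\dots,L_r$ be line bundles on $M$. Then $\bigoplus_{a\in\Z^r}H^0(M,L_1^{a_1}\otimes\dots\otimes L_r^{a_r})$ is a finitely generated domain with rational singularities.
\end{lemma}

\begin{proof}
The Picard group of $M$ is free. The Cox ring of $M$ is finitely generated \cite[Cor.1.3.2]{BCHM10} and has log terminal, hence rational, singularities \cite[Thm.1.1]{GOST15}. Our ring is the ring of invariants of a torus acting on $\mathrm{Cox}(M)\otimes\C[\Z^r]$, so Boutot's theorem \cite{Bou87} applies.
\end{proof}

\section{Rational sprays}\label{sec:sprays}

\begin{definition}
A \emph{rational spray} on a projective manifold $X$ is a rational map $\sigma\colon X\times\A^N\dashrightarrow X$ which, for general $x\in X$, is defined at $(x,0)$ and satisfies $\sigma(x,0)=x$.
\end{definition}

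\begin{proposition}\label{prop:quotient}
There is a dominant rational map $q\colon X\dashrightarrow B$ to a projective manifold with the following properties:
\begin{enumerate}
\item the general fibre of $q$ is irreducible and unirational;
\item $q(\sigma(x,s))=q(x)$ for every rational spray $\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a spray $\sigma$ and a general point $x$, let $Z^\sigma_x$ be the closure of $\sigma(\{x\}\times\A^N)$. It is a unirational variety containing $x$. Choose $\sigma$ such that $Z_x:=Z^\sigma_x$ has maximal dimension.

Let $\tau$ be any spray. Then $(x,s,t)\mapsto\tau(\sigma(x,s),t)$ is again a spray. The subvariety it attaches to $x$ is irreducible and contains $Z_x$, so it equals $Z_x$. Hence for general $(x,s)$ the point $y=\sigma(x,s)$, which is a general point of $X$, satisfies $Z^\tau_y\subset Z_x$. Taking $\tau=\sigma$ gives $Z_y=Z_x$. Thus $Z^\tau_y\subset Z_y$ for every $\tau$ and general $y$.

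Let $q$ be the rational map $x\mapsto[Z_x]$ to the Chow variety, and let $B$ be a smooth model of its image. We have just seen that $q$ is constant on a general $Z_x$. Since $y\in Z_y$ on a dense open subset of $X$, the $Z_x$ are the general fibres of $q$. Both claims follow.
\end{proof}

We call $q$ the \emph{spray quotient} of $X$. It will be used through the following reformulation of property (2).

\begin{corollary}\label{cor:vertical}
Let $p\colon V\to X$ be a variety which is birational over $X$ to $X\times\A^N$. Let $\Psi\colon V\times\A^1\dashrightarrow X$ be a rational map which, for general $v$, is defined at $(v,0)$ with $\Psi(v,0)=p(v)$. Then $q(\Psi(v,t))$ does not depend on $t$.
\end{corollary}

\begin{proof}
After moving the origin of $\A^N$ to a general point, $\Psi$ is a rational spray.
\end{proof}

\section{The boundary of the pseudoeffective cone}\label{sec:boundary}

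\begin{setup}\label{setup}
Let $X$ be a projective manifold of dimension $n\geq2$ with spray quotient $q\colon X\dashrightarrow B$, and let $A$ be ample. We treat the two cases of Theorem \ref{thm:structure} together.
\begin{enumerate}
\item In the first case $E=\tT_A$, and $\hM$ is $T^*\hX$ minus its zero section.
\item In the second case $E=T_X$, and $\hM$ is $T^*X$ minus its zero section.
\end{enumerate}
Then $\hM$ is a symplectic manifold and a principal torus bundle over $M=\PP(E)$. Sections of $m\zeta$ are functions on $\hM$. Let $\hO\supset\Omega_M$ be the vector bundle on $M$ of invariant one-forms on $\hM$. The Poisson tensor is a pairing
\[
\Pi\colon\hO\otimes\hO\longrightarrow\sO_M(-\zeta).
\]

Since $\zeta$ is big, there is a real number $\alpha>0$ such that $D=\zeta-\alpha A$ is pseudoeffective and not big. Fix a non-zero movable class $\gamma$ with $D\cdot\gamma=0$. All slopes are taken with respect to $\gamma$, and $\zeta\cdot\gamma>0$ because $\zeta$ is big. Let $D=D_++N$ be the divisorial Zariski decomposition. The class $\gamma$ has degree zero on $D_+$ and on every component of $N$. In the second case $N=0$ by assumption.
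\end{setup}

\subsection{The positive foliation}

Let $\sH\subset T_M$ be the largest term of the Harder--Narasimhan filtration with $\mu_{\min}(\sH)>0$. It exists because $-K_M\cdot\gamma>0$. The Lie bracket $\bigwedge^2\sH\to T_M/\sH$ vanishes for reasons of slope, so $\sH$ is a foliation. By Theorem \ref{thm:CP} it is induced by a rational map $\varphi\colon M\dashrightarrow Y$ with rationally connected fibres. Its conormal sheaf
\[
\sN=(T_M/\sH)^*\subset\Omega_M
\]
is zero or satisfies $\mu_{\min}(\sN)\geq0$.

Let $M'\to M$ be a smooth resolution of the indeterminacies of $\varphi$, and let $\Phi\subset M'$ be a very general fibre. A prime divisor is \emph{horizontal} if it dominates $Y$, and \emph{vertical} otherwise.

\begin{lemma}\label{lem:few-sections}
Let $r=\rk\sH$ and $\epsilon=\mu_{\min}(\sH)$. Let $\kappa>0$, and let $L$ be a line bundle on $M$ with $L\cdot\gamma\leq\kappa$. Then the image of $H^0(M,L)\to H^0(\Phi,L)$ has dimension at most $2(1+2\kappa/\epsilon)^r$.
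\end{lemma}

\begin{proof}
We work on the open set where $\sH$ is a subbundle. Its complement has codimension at least two, so degrees are not affected. The bundle $J^i(L)$ of $i$-jets of sections of $L$ along the leaves has a filtration with graded pieces $S^j\sH^*\otimes L$ for $0\leq j\leq i$. Let $\mathcal W\subset J^i(L)$ be the subsheaf generated by the jets of global sections. For $i\gg0$ its rank $d$ is the dimension to be estimated.

The $j$-th graded piece of $\mathcal W$ is a subsheaf of $S^j\sH^*\otimes L$, so its slope is at most $\kappa-j\epsilon$. Let $d_j$ be its rank. Since $\mathcal W$ is globally generated,
\[
0\leq c_1(\mathcal W)\cdot\gamma\leq\sum_jd_j(\kappa-j\epsilon).
\]
Thus $\sum_jjd_j\leq d\kappa/\epsilon$, and the indices $j>2\kappa/\epsilon$ contribute at most $d/2$ to $d=\sum_jd_j$. The remaining indices contribute at most $(1+2\kappa/\epsilon)^r$.
\end{proof}

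Let $L_m=\lceil mD_+\rceil+G$ be as in Theorem \ref{thm:nakayama}. The classes $L_m-mD_+$ are bounded, so $L_m\cdot\gamma\leq\kappa_0$ for a constant $\kappa_0>0$. Let $R_m\subset M'$ be the strict transform of a general member of $|L_m|$. It moves in a linear system without fixed component.

\begin{proposition}\label{prop:bounded}
The line bundles $\sO_\Phi(R_m)$ fall into finitely many isomorphism classes. The divisor $D_+$ is numerically equivalent to a real linear combination of vertical prime divisors.
\end{proposition}

\begin{proof}
Let $C\subset\Phi$ be a very general complete intersection curve. It avoids the base loci of the linear systems formed by the $R_m$. Hence the quotient of two general sections of $L_m$ restricts to a rational function $h_m$ on $C$ of degree $R_m\cdot C$.

Suppose that these degrees are unbounded, and choose $m_1,m_2,\dots$ such that
\[
\deg h_{m_j}>\deg h_{m_1}+\dots+\deg h_{m_{j-1}}\qquad\text{for all } j.
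\]
We claim that the $2^j$ square-free monomials in $h_{m_1},\dots,h_{m_j}$ are linearly independent. A relation has the form $p+p'h_{m_j}=0$, where $p$ and $p'$ are combinations of square-free monomials in the first $j-1$ functions. If $p'\neq0$, then $p/p'$ has degree at most $\sum_{i<j}\deg h_{m_i}$, which is impossible. The claim follows by induction.

These monomials correspond to $2^j$ sections of $L_{m_1}+\dots+L_{m_j}$ that are independent on $\Phi$. Lemma \ref{lem:few-sections} gives $2^j\leq2(1+2j\kappa_0/\epsilon)^r$ for all $j$, a contradiction.

So the effective divisors $R_m|_\Phi$ have bounded degree, and they lie in finitely many numerical classes. On the rationally connected manifold $\Phi$, numerical and linear equivalence coincide. This proves the first assertion.

In particular there is an $m_0$ such that $R_m-R_{m_0}$ is trivial on $\Phi$ for infinitely many $m$. As $\Phi$ is very general, these differences are linearly equivalent to divisors with vertical components. The same holds for their push-forwards $L_m-L_{m_0}$. Now divide by $m$ and let $m$ tend to infinity.
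\end{proof}

\subsection{Hamiltonian flows}

We identify rational functions on $B$ with their pull-backs to $\hM$.

\begin{proposition}\label{prop:flows}
In Setup \ref{setup}, let $\sG\subset\hO$ be a non-zero saturated subsheaf with $\mu_{\min}(\sG)\geq0$ which is generically spanned by closed forms. Then $\Pi(\sG,db)=0$ for every $b\in\C(B)$.
\end{proposition}

\begin{proof}
The map $\sG\to\sG^*(-\zeta)$ induced by $\Pi$ is zero, since the target has negative maximal slope. Let $V$ be the pull-back of $\sG$ to $\hM$, over the open set where $\sG$ is a subbundle. By the Frobenius theorem, $V$ is locally framed by the differentials of holomorphic functions $y_1,\dots,y_g$. We have just seen that $\{y_i,y_j\}=0$.

For $f\in H^0(M,m\zeta)$ and $j\geq0$, define a linear form $c_j(f)$ on $S^jV$ by
\[
c_j(f)(dy_{i_1}\cdots dy_{i_j})=\{y_{i_1},\{\dots,\{y_{i_j},f\}\dots\}\}.
\]
It does not depend on the choice of the $y_i$. Indeed, any other choice consists of functions of the $y_i$, and all such functions commute with each other.

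Each bracket lowers by one the degree of homogeneity along the cotangent fibres. Hence $c_j(f)$ descends to a holomorphic section of
\[
(S^j\sG)^*\otimes\sO_M((m-j)\zeta)
\]
outside a subset of codimension two. By reflexivity it extends to $M$, so it is algebraic. For $j>m$ this sheaf has negative maximal slope, and therefore $c_j(f)=0$.

Let $v\in V$ be the covector $\sum a_i\,dy_i$ at a point $z\in\hM$. Let $z(t)$ be the trajectory through $z$ of the vector field $\{\sum a_iy_i,\cdot\}$. Taylor's formula gives
\[
f(z(t))=\sum_{j=0}^m\frac{t^j}{j!}\,c_j(f)(v^j),
\]
which is a regular function on $V\times\A^1$. Since $\zeta$ is big, every rational function on $M$ is a quotient of two sections of some $m\zeta$. Thus the image of $z(t)$ in $X$ is a rational function of $(v,t)$.

The variety $V$ is birational over $X$ to a product of $X$ with an affine space. By Corollary \ref{cor:vertical}, the function $b$ is constant along $z(t)$. Differentiating at $t=0$ gives the result.
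\end{proof}

\subsection{Translation by conormal vectors}

Let $\sN_q=(T_X/T_{X/B})^*\subset\Omega_X\subset E^*$ be the conormal sheaf of the spray quotient. For a line bundle $L$ on $X$, a non-zero section $f$ of $S^aE\otimes L$ is a polynomial on each fibre of $E^*$. We denote by $\deg_qf$ the degree of $t\mapsto f(z+t\eta)$, where $x\in X$, $z\in E^*_x$ and $\eta\in\sN_{q,x}$ are general. This degree is additive on products.

\begin{proposition}\label{prop:degree}
In Setup \ref{setup}, the following statements hold.
\begin{enumerate}
\item For general sections $g_m\in H^0(M,L_m)$, the numbers $\deg_qg_m$ are bounded.
\item The equation $F$ of any component of $N$ satisfies $\deg_qF=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\dim B>0$. Let $b$ be a very general linear combination of a transcendence basis of $\C(B)$, and let $z\in\hM$ be very general. The trajectory of the Hamiltonian vector field of $b$ through $z$ is the affine line
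\[
\lambda=\{z+t\,db\mid t\in\C\},
\]
and the degrees in question can be computed on $\lambda$.

Over an open subset of $X$ these lines are the fibres of an $\A^1$-bundle, so a general one avoids any given subset of codimension two. In particular $\lambda$ avoids the zero section, and it embeds in the open subset of $M$ over which $M'\to M$ is an isomorphism.

By Proposition \ref{prop:flows}, the sheaf $\sN$ annihilates the tangent vectors of $\lambda$. So the closure $\bar\lambda\subset M'$ lies in a very general fibre $\Phi$. Therefore $\deg_qg_m\leq R_m\cdot\bar\lambda$, which is bounded by Proposition \ref{prop:bounded}. This proves (1).

For (2) we may assume that $E=\tT_A$, since otherwise $N=0$. By Proposition \ref{prop:bounded} there is a relation
\begin{equation}\label{eq:relation}
\zeta-\alpha A\equiv\sum_ia_iG_i,
\end{equation}
where the $G_i$ are distinct prime divisors, the horizontal ones are exactly the horizontal components of $N$, and these have $a_i>0$.

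The relation \eqref{eq:relation} is a real linear combination of integral relations $m\zeta+kA\equiv\sum n_iG_i$. For each of these, the line bundle $\sO_M(\sum n_iG_i-m\zeta-kA)$ is numerically trivial, so it has a flat connection. Both $\zeta$ and $A$ are trivial on $\hM$. The pull-back of this line bundle to $\hM$ thus has a homogeneous rational section with divisor $\sum n_iG_i$. Combining the logarithmic derivatives of these sections, we obtain a closed rational section $\theta$ of $\hO$ whose only poles are logarithmic poles along the $G_i$, with residues $a_i$.

Let $\sG\subset\hO$ be the saturated subsheaf generically spanned by $\sN$ and $\theta$. If $G_i$ is vertical, some $y\in\C(Y)$ has non-zero order along $G_i$. Subtracting a multiple of $dy/y$, which is a rational section of $\sN$, removes the pole of $\theta$ along $G_i$. So the image of $\theta$ in $\sG/\sN$ has poles only along components of $N$, and these have degree zero on $\gamma$. Thus $\sG/\sN$ is zero, or has rank one and non-negative degree. It follows that $\mu_{\min}(\sG)\geq0$.

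By Proposition \ref{prop:flows}, the form $\theta$ restricts to zero on $\lambda$. The line $\lambda$ lies in $\Phi$, so it meets no vertical $G_i$ and no vertical component of $N$. If it met a horizontal component of $N$, the form $\theta|_\lambda$ would have a positive residue there. Hence $\lambda$ is disjoint from $N$, which proves (2).
\end{proof}

\section{Lifting symmetric tensors}\label{sec:lifting}

\subsection{A vanishing lemma}

\begin{lemma}\label{lem:vanishing}
Let $C=\bigoplus_{d\in\Z}C_d$ be a finitely generated graded domain with rational singularities. Let $u_1,\dots,u_r$ be non-zero homogeneous elements of positive degree such that the radical of $(u_1,\dots,u_r)$ contains $C_{>0}$. Then the \v Cech complex
\[
\prod_iC[u_i^{-1}]\longrightarrow\prod_{i<j}C[(u_iu_j)^{-1}]\longrightarrow\cdots
\]
has no first cohomology in degrees $d\geq0$.
\end{lemma}

\begin{proof}
Adjoin a variable $w$ of degree $-1$. Then $C_{\geq0}\cong C[w]_0$, so $C_{\geq0}$ is finitely generated and has rational singularities by \cite{Bou87}. The same holds for the rings $C[u_i^{-1}]_{\geq0}$. Their spectra form an open cover of the weighted blow-up
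\[
Z=\Spec_{\Proj C_{\geq0}}\bigoplus_{d\geq0}\sO(d)\longrightarrow\Spec C_{\geq0}.
\]
This is a proper birational morphism of varieties with rational singularities, so $H^1(Z,\sO_Z)=0$. The non-negative part of the \v Cech complex computes this group.
\end{proof}

\subsection{The lifting theorem}

We use the notation of Section \ref{sec:basic}, under the following

\begin{assumption}\label{assumption}
The manifold $X$ has dimension $n\geq2$, and $P=\PP(T_X)$ is of Fano type. The line bundle $A$ is not numerically trivial, and its stable base locus has codimension at least two.
\end{assumption}

We do not require $A$ to be ample. Note that $A^k$ has no sections for $k<0$.

\begin{theorem}\label{thm:lifting}
Under Assumption \ref{assumption}, the restriction $\tS_{m,k}\to S_{m,k}$ is surjective for all $m,k\geq0$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:rings} the ring $S$ is finitely generated and has rational singularities. Fix finitely many non-constant bihomogeneous generators. We call $k/m\in\Q\cup\{+\infty\}$ the \emph{ratio} of a non-constant element of $S_{m,k}$. Elements of ratio $+\infty$ lift, since $\tS_{0,k}=S_{0,k}$.

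Let $f\in S_{m,k}$ with $m>0$ and $k\geq0$, and let $u_1,\dots,u_r$ be the generators of ratio greater than $k/m$. By descending induction over the finitely many ratios of generators, we may assume that each $u_i\in S_{m_i,k_i}$ has a lift $\tilde u_i\in\tS_{m_i,k_i}$. Note that $k_i>0$. Set $U_i=\{\tilde u_i\neq0\}\subset T^*\hX$.

\smallskip
\emph{Step 1. Lifting on $U_i$.} By \eqref{eq:bracket}, the vector field
\[
\partial_i=\frac{\{\,\cdot\,,\tilde u_i\}}{k_i\tilde u_i}
\]
on $U_i$ satisfies $\partial_ie=1$. For a local function $h$, the sum
\[
\sum_{l=0}^j\frac{(-e)^l}{l!}\,\partial_i^lh\pmod{e^{j+1}}
\]
depends only on $h$ modulo $e$: if $h$ is divisible by $e$, it telescopes to zero. So $\sO/e^{j+1}\to\sO/e$ has a splitting on $U_i$. Consequently $\sO/e^{j+1}\to\sO/e^j$ is surjective on sections over every open subset of $U_i$.

\smallskip
\emph{Step 2. Gluing.} By Step 1, for every $j\geq1$ we have an exact sequence of \v Cech complexes for the open sets $U_i$:
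\[
0\to\check C(\sO/e)_{m-j,k}\xrightarrow{\ e^j\ }\check C(\sO/e^{j+1})_{m,k}\to\check C(\sO/e^j)_{m,k}\to0.
\]
The complex $\check C(\sO/e)$ is the \v Cech complex of the ring $S$ with respect to $u_1,\dots,u_r$.

Grade $S$ by giving $S_{m',k'}$ the degree $mk'-km'$. The $u_i$ are exactly the generators of positive degree, and the bidegree $(m-j,k)$ has degree $jk\geq0$. By Lemma \ref{lem:vanishing}, the first complex in the sequence has no first cohomology. So $f$ lifts, one order at a time, to a section of $\sO/e^{m+1}$ of bidegree $(m,k)$ on $\bigcup U_i$.

The generators with $m_i=0$ are among the $u_i$. Hence $\bigcup U_i$ contains the preimage of the complement $X^\circ$ of the stable base locus of $A$. Our lift is therefore a section of $S^m\tT_A\otimes A^k$ on $X^\circ$, and it extends to $X$.
\end{proof}

\subsection{The canonical extension}

\begin{proposition}\label{prop:fano}
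Under Assumption \ref{assumption}, the manifold $\tP$ is of Fano type.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:lifting} we have $h^0(\tP,m\zeta)=\sum_{j\leq m}h^0(P,j\zeta)$. Since $\zeta$ is big on $P$, it is big on $\tP$.

Let $l\geq2$ be sufficiently divisible, and let $G\in|ln\zeta|$ be a general divisor on $\tP$. By Theorem \ref{thm:lifting} it restricts to a general member of $|-lK_P|$, so $(P,\frac1lG|_P)$ is klt. By inversion of adjunction \cite[Thm.5.50]{KM98}, the pair $(\tP,P+\frac1lG)$ is plt near $P$. It is klt away from $P$, because $P\in|\zeta|$ and so $|ln\zeta|$ has no base point there. For small rational $\epsilon>0$, the divisor
\[
(1-n\epsilon)P+\frac{1+\epsilon}{l}\,G\sim_\Q(n+1)\zeta=-K_{\tP}
\]
is therefore a big klt boundary.
\end{proof}

\begin{proposition}\label{prop:negative}
Under Assumption \ref{assumption}, there is a $k>0$ such that $A^{-k}$ is globally generated on $W$. Equivalently, at every point of $T^*\hX$ where $e\neq0$, some element of some $\tS_{m,-k}$ does not vanish.
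\end{proposition}

\begin{proof}
By Proposition \ref{prop:fano} and \cite[Cor.1.3.2]{BCHM10}, the manifold $\tP$ is a Mori dream space. So there is a birational contraction $\psi\colon\tP\dashrightarrow P'$ which is a $\Q$-factorial minimal model for $\zeta+\epsilon A$, for a sequence of positive rational numbers $\epsilon$ tending to zero. The variety $P'$ is klt. The transforms $\zeta'$ and $\zeta'+\epsilon A'$ are nef, hence semiample.

A divisor contracted by $\psi$ lies in the stable base locus of $\zeta+\epsilon A$, so it does not meet $W$. Thus $W$ and $W'=P'\setminus\psi_*P$ are isomorphic in codimension one. The contraction defined by $\zeta'$ restricts to a projective morphism $W'\to Z$ with connected fibres onto a normal affine variety.

A Cartier multiple of $A'$ has a connection on $W'$ outside a subset of codimension two. In a local trivialisation this connection is a reflexive one-form. It therefore extends to a resolution of $W'$, by \cite[Thm.1.4]{GKKP11}. Hence $A'$ has degree zero on every complete curve in $W'$.

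So the semiample divisor $\zeta'+\epsilon A'$ is numerically trivial on the fibres of $W'\to Z$, and a multiple of it is pulled back from $Z$. As $\zeta'$ is trivial on $W'$, some multiple $kA'|_{W'}$ is the pull-back of a line bundle on $Z$. Since $Z$ is affine, there are sections $s_i$ of $kA'$ and $g_i$ of $-kA'$ on $W'$ with $\sum s_ig_i=1$. These sections and this identity carry over to $W$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:extension}]
The first two assertions are Theorem \ref{thm:lifting} and Proposition \ref{prop:fano}. Choose $k$ as in Proposition \ref{prop:negative} such that $A^k$ is very ample. For $s\in H^0(X,A^k)$ and $g\in H^0(W,A^{-k})$, the product $sg$ is a function on $W$. Its non-vanishing locus is affine, since $W\to X$ is an affine morphism. These open sets cover $W$, so $W$ is quasi-affine.
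\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fano-type}]
The case of curves is trivial, so let $n\geq2$. By Proposition \ref{prop:quotient} it suffices to show that the base of the spray quotient $q\colon X\dashrightarrow B$ is a point. Suppose that it is not. Embed $B$ in a projective space and write
\[
q=(y_0:\dots:y_N),\qquad y_i\in H^0(X,A),
\]
where the $y_i$ are non-zero and have no common divisor. The line bundle $A$ satisfies Assumption \ref{assumption}.

The $y_i$ are functions on $\hX$. Over a dense open subset of $\hX$, their differentials span a subbundle $V\subset T^*\hX$. We have $e(dy_i)=y_i$, and $V\cap\{e=0\}$ is the subbundle of corank one spanned by the forms $d(y_i/y_0)$.

\smallskip
\emph{Step 1. Choice of a Hamiltonian.} The ring $\tS$ is finitely generated, by Proposition \ref{prop:fano} and Lemma \ref{lem:rings}. Fix bihomogeneous generators, and consider those that do not vanish identically on $V$. By Proposition \ref{prop:negative}, at least one of them has negative degree in $A$. Among those of negative degree, choose $g\in\tS_{m,-k}$ such that $\beta=k/m>0$ is maximal.

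Define the \emph{weight} of the bidegree $(m',k')$ to be $k'+\beta m'$. Every generator of negative weight vanishes on $V$, and hence so does every bihomogeneous element of $\tS$ of negative weight. By \eqref{eq:bracket}, the vector field $\delta=\{g,\cdot\}$ has weight $-\beta$.

\smallskip
\emph{Step 2. The vector field $\delta$ acts on a very ample line bundle.} Let $H$ be very ample on $X$. By Lemma \ref{lem:rings} applied to $\tP$, the ring
\[
C=\bigoplus_{d\in\Z}C_d,\qquad C_d=H^0(T^*\hX,H^d),
\]
is finitely generated with rational singularities. Each $C_d$ is a finitely generated bigraded module over $C_0=\tS$.

Choose $d>0$ and bihomogeneous elements $u_1,\dots,u_r\in C_d$ such that the radical of $(u_1,\dots,u_r)$ contains $C_{>0}$. The open sets $\{u_i\neq0\}$ cover $T^*\hX$. By Lemma \ref{lem:vanishing} in degree zero, there are functions $a_i$ on these open sets with
\[
a_i-a_j=\frac{\delta(u_i/u_j)}{u_i/u_j},
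\]
and we may take them of the same bidegree as $\delta$. The rule $\delta(u_i)=a_iu_i$ and the Leibniz formula extend $\delta$ to an operator of weight $-\beta$ on sections of $H^d$.

\smallskip
\emph{Step 3. The trajectories through $V$ are polynomial.} Since $C_d$ is finitely generated over $\tS$, Step 1 shows that its elements of sufficiently negative weight vanish on $V$. So for every $h\in H^0(X,H^d)$ we have $(\delta^jh)|_V=0$ for $j\gg0$.

Let $z(t)$ be the trajectory of $\delta$ through $v\in V$. Trivialise $H^d$ along it so that $\delta$ becomes $d/dt$. Then
\[
h(z(t))=\sum_j\frac{t^j}{j!}\,(\delta^jh)(v),
\]
and this sum is finite. As $H^d$ is very ample, the image of $z(t)$ in $X$ is a rational function of $(v,t)$. By Corollary \ref{cor:vertical} we obtain
\[
\{g,y_i/y_0\}=0\quad\text{on } V,\qquad i=1,\dots,N.
\]

\smallskip
\emph{Step 4. The contradiction.} Up to sign, $\{g,y_i/y_0\}$ is the derivative of $g$ along the cotangent fibres in the direction $d(y_i/y_0)$. Hence $g|_V$ is invariant under translation by $V\cap\{e=0\}$. This means that
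\[
g|_V=c\,e^m,
\]
where $c$ is a non-zero rational section of $A^{-k}$. Evaluating on $dy_i$ gives $c=g(dy_i)/y_i^m$ for every $i$, and $g(dy_i)$ is regular on $\hX$. The $y_i$ have no common divisor, so $c$ has no poles. But $H^0(X,A^{-k})=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
In both cases $T_X$ is big. If $X$ is a curve, then $X=\PP^1$ and there is nothing to prove. Otherwise we are in Setup \ref{setup}. The general fibre of the spray quotient is unirational, so it remains to show that $T_{X/B}$ is big.

Write $N=\sum c_iN_i$, let $F_i$ be the equation of $N_i$, and let $g_m$ be a general section of $L_m$. Then
\[
f_m=g_m\prod_iF_i^{\lfloor mc_i\rfloor}\in H^0(X,S^{a_m}E\otimes B_m)
\]
for some $a_m\geq0$ and some line bundle $B_m$ on $X$. The divisor class of $f_m$ differs from $mD$ by a bounded amount, so the classes $B_m+m\alpha A$ are bounded. By Proposition \ref{prop:degree} we have $\deg_qf_m\leq d_0$, with $d_0$ independent of $m$.

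Choose $k_0$ such that $\sN_q\otimes A^{k_0}$ is globally generated. Differentiate $f_m$ along sections of this sheaf for as long as a non-zero result can be obtained. After $d\leq d_0$ steps we reach a non-zero section $f$ of
\[
S^{a_m-d}E\otimes B_m\otimes A^{dk_0}
\]
which is invariant under translation by $\sN_q$. For $m\gg0$ the line bundle $H=(B_m\otimes A^{dk_0})^{-1}$ is ample.

If $E=\tT_A$, divide $f$ by the largest possible power of $e$ and restrict it to $\{e=0\}$. This preserves the invariance. In both cases we obtain a non-zero section of $S^aT_X\otimes H^{-1}$ that is invariant under $\sN_q$, that is, a section of $S^{[a]}T_{X/B}\otimes H^{-1}$. Necessarily $a>0$, so $T_{X/B}$ is big.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:picard-one}]
Let $q\colon X\dashrightarrow B$ be given by Theorem \ref{thm:structure}, and suppose that $\dim B>0$. Let $f$ be a non-zero section of $S^{[a]}T_{X/B}\otimes H^{-1}$ with $H$ ample.

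Assume first that the VMRT $\sC_x$ is not dual defective. The dual varieties of the $\sC_x$ then form a prime divisor $\check\sC\subset\PP(T_X)$. It is covered by curves of $\zeta$-degree zero lying over minimal rational curves \cite[Sect.5.2]{HL23}. The divisor of $f$ is negative on these curves, so $\check\sC$ is one of its components. Hence, for general $x$, the components of $\check\sC_x$ are cones with vertex $\sN_{q,x}$. By biduality, $\sC_x$ is contained in the projectivised tangent space of the fibre of $q$.

So a general minimal rational curve is contracted by $q$. It avoids the indeterminacy locus \cite[II.3.7]{Kol96}, and is therefore disjoint from the pull-back of a general hyperplane section of $B$. This is impossible when the Picard number is one.

Assume now that $X$ has index one. The existence of $f$ shows that $T_{X/B}$ has a saturated subsheaf $\sF$ of positive degree. Then $T_X/\sF$ is a non-zero torsion-free quotient of non-positive degree. This contradicts the generic ampleness of $T_X$ \cite[Thm.1.3]{Pet12}.
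\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:trichotomy}]
We may assume that $n\geq2$. If the boundary class $\zeta-\alpha A$ is modified nef, Theorem \ref{thm:structure} gives (1) or (2). Otherwise its negative part has a component, and this component has Iitaka dimension zero. Since $\PP(T_X)$ has Picard number two, the ray spanned by $\zeta-\alpha A$ is extremal, so it contains this component.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[AFK+13]{AFK13}
I.~Arzhantsev, H.~Flenner, S.~Kaliman, F.~Kutzschebauch, and M.~Zaidenberg.
Flexible varieties and automorphism groups.
\emph{Duke Math. J.} 162, 2013.

\bibitem[BCHM10]{BCHM10}
C.~Birkar, P.~Cascini, C.~Hacon, and J.~McKernan.
Existence of minimal models for varieties of log general type.
\emph{J. Amer. Math. Soc.} 23, 2010.

\bibitem[BKK13]{BKK13}
F.~Bogomolov, I.~Karzhemanov, and K.~Kuyumzhiyan.
Unirationality and existence of infinitely transitive models.
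In \emph{Birational geometry, rational curves, and arithmetic}. Springer, 2013.

\bibitem[Bou87]{Bou87}
J.-F.~Boutot.
Singularit\'es rationnelles et quotients par les groupes r\'eductifs.
\emph{Invent. Math.} 88, 1987.

\bibitem[CP91]{CP91}
F.~Campana and T.~Peternell.
Projective manifolds whose tangent bundles are numerically effective.
\emph{Math. Ann.} 289, 1991.

\bibitem[CP19]{CP19}
F.~Campana and M.~P\u aun.
Foliations with positive slopes and birational stability of orbifold cotangent bundles.
\emph{Publ. Math. IH\'ES} 129, 2019.

\bibitem[DH26]{DH26}
F.~A.~Denisi and A.~H\"oring.
Canonical extensions of ruled surfaces over elliptic curves.
arXiv:2610.03048.

\bibitem[FL25]{FL25}
B.~Fu and J.~Liu.
Symplectic singularities arising from algebras of symmetric tensors.
arXiv:2409.07264.

\bibitem[GKKP11]{GKKP11}
D.~Greb, S.~Kebekus, S.~Kov\'acs, and T.~Peternell.
Differential forms on log canonical spaces.
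\emph{Publ. Math. IH\'ES} 114, 2011.

\bibitem[GKP16]{GKP16}
D.~Greb, S.~Kebekus, and T.~Peternell.
Movable curves and semistable sheaves.
\emph{Int. Math. Res. Not.}, 2016.

\bibitem[GOST15]{GOST15}
Y.~Gongyo, S.~Okawa, A.~Sannai, and S.~Takagi.
Characterization of varieties of Fano type via singularities of Cox rings.
\emph{J. Algebraic Geom.} 24, 2015.

\bibitem[Gro89]{Gro89}
M.~Gromov.
Oka's principle for holomorphic sections of elliptic bundles.
\emph{J. Amer. Math. Soc.} 2, 1989.

\bibitem[GW20]{GW20}
D.~Greb and M.~L.~Wong.
Canonical complex extensions of K\"ahler manifolds.
\emph{J. Lond. Math. Soc.} 101, 2020.

\bibitem[HL23]{HL23}
A.~H\"oring and J.~Liu.
Fano manifolds with big tangent bundle: a characterisation of $V_5$.
\emph{Collect. Math.} 74, 2023.

\bibitem[HLS22]{HLS22}
A.~H\"oring, J.~Liu, and F.~Shao.
Examples of Fano manifolds with non-pseudoeffective tangent bundle.
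\emph{J. Lond. Math. Soc.} 106, 2022.

\bibitem[HP24]{HP24}
A.~H\"oring and T.~Peternell.
Fano threefolds with affine canonical extensions.
arXiv:2211.11261.

\bibitem[Hsi15]{Hsi15}
J.-C.~Hsiao.
A remark on bigness of the tangent bundle of a smooth projective variety and $D$-simplicity of its section rings.
\emph{J. Algebra Appl.} 14, 2015.

\bibitem[JL26]{JL26}
T.~Jiang and J.~Li.
Homogeneity of convex rationally connected varieties.
arXiv:2612.40929.

\bibitem[Kal06]{Kal06}
D.~Kaledin.
On the coordinate ring of a projective Poisson scheme.
\emph{Math. Res. Lett.} 13, 2006.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori.
\emph{Birational geometry of algebraic varieties}.
Cambridge University Press, 1998.

\bibitem[Kol96]{Kol96}
J.~Koll\'ar.
\emph{Rational curves on algebraic varieties}.
Springer, 1996.

\bibitem[Mag26]{Mag26}
S.~Maguire.
Unirationality is the same thing as rational connectedness in characteristic zero.
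arXiv:2608.03255.

\bibitem[Mal21]{Mal21}
D.~Mallory.
Bigness of the tangent bundle of del Pezzo surfaces and $D$-simplicity.
\emph{Algebra Number Theory} 15, 2021.

\bibitem[Mor79]{Mor79}
S.~Mori.
Projective manifolds with ample tangent bundles.
\emph{Ann. of Math.} 110, 1979.

\bibitem[MS78]{MS78}
S.~Mori and H.~Sumihiro.
On Hartshorne's conjecture.
\emph{J. Math. Kyoto Univ.} 18, 1978.

\bibitem[Nak04]{Nak04}
N.~Nakayama.
\emph{Zariski-decomposition and abundance}.
MSJ Memoirs 14, 2004.

\bibitem[Nam08]{Nam08}
Y.~Namikawa.
Flops and Poisson deformations of symplectic varieties.
\emph{Publ. Res. Inst. Math. Sci.} 44, 2008.

\bibitem[Pet12]{Pet12}
T.~Peternell.
Varieties with generically nef tangent bundles.
\emph{J. Eur. Math. Soc.} 14, 2012.

\bibitem[Tel00]{Tel00}
C.~Teleman.
The quantization conjecture revisited.
\emph{Ann. of Math.} 152, 2000.

\bibitem[Wah83]{Wah83}
J.~Wahl.
A cohomological characterization of $\PP^n$.
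\emph{Invent. Math.} 72, 1983.

\end{thebibliography}

\end{document}
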